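\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\T}{\mathbf T}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\CC}{\mathcal C}
\newcommand{\CI}{\mathcal I}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\lge}{|\!\log\eps|}

\title{An elementary proof of convergence for the\\ stochastic quantization of an Abelian gauge theory}
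\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Shen's theorem that the Langevin dynamics of the two-dimensional $U(1)$ lattice Higgs model converge, locally in time and in a suitable gauge, as the mesh $\eps$ tends to zero. An energy estimate shows that the lattice dynamic amplifies errors by at most $\eps^{-Ct}$. Second order perturbation theory shows that halving the mesh creates errors of order $\eps^{c}$. For small $t$ the second power wins. The proof uses neither regularity structures nor paraproducts.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Abelian Higgs model on the unit torus couples a vector field $A$ to a complex field $\Phi$ through the Hamiltonian
\[
\mathcal H(A,\Phi)=\frac12\int_{\T^2}\Big((\partial_1A_2-\partial_2A_1)^2+\sum_{j=1,2}|\partial_j\Phi-i\lambda A_j\Phi|^2\Big)\,dx\;,\qquad\lambda\in\R\;.
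\]
This is invariant under the gauge transformations $(A,\Phi)\mapsto(A+\nabla f,e^{i\lambda f}\Phi)$. The Langevin dynamic is the gradient flow of $\mathcal H$ driven by space-time white noise. In the DeTurck gauge it has the schematic form
\begin{equation}\label{e:scheme}
\partial_tu=\Delta u+u\nabla u+u^3+\xi\;.
\end{equation}
Let $Z$ solve the linear equation. It has regularity just below $0$, and $u-Z$ has regularity just below $1$. The product $(u-Z)\nabla Z$ is therefore undefined, and the method of Da Prato and Debussche \cite{DPD} narrowly fails. Shen \cite{Shen} proved convergence of the gauge invariant lattice approximations using discrete regularity structures \cite{Hairer,HM}.

We explain our argument on \eqref{e:scheme}, posed on a lattice of mesh $\eps$. It does not ask for stability uniformly in $\eps$. If $w$ is the difference of two solutions $u,u'$ with the same noise, summation by parts gives
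\[
\frac d{dt}\|w\|_{L^2}^2\le-\|\nabla w\|_{L^2}^2+C\int(|u|^2+|u'|^2)|w|^2\;.
\]
The mean of $|Z|^2$ is of order $\lge$ and its fluctuation is absorbed by the gradient term. So $w$ grows at most like $\eps^{-Ct}$, with a deterministic constant $C$.

Now run the dynamics with meshes $\eps$ and $2\eps$ for a time $\tau$ that is a small power of $\eps$. Each agrees with its expansion to second order in $\lambda$, up to an error close to $\tau^{3/2}$. The two expansions are explicit Gaussian polynomials of degree three, and a Fourier computation shows that they are close. This is the only place where renormalization enters. After $t/\tau$ steps the total error is $\eps^{c-Ct}$, which is summable over dyadic $\eps$ when $t$ is small. Since we can afford to lose small powers of $\eps$ throughout, products are simply estimated in the supremum norm.

\subsection*{Main results}

The lattice dynamic \eqref{e:Langevin}, gauge equivalence, and the spaces and distances below are those of \cite{Shen}. They are recalled in Section~\ref{sec:lattice}. As usual, initial data are independent of the driving Brownian motions. We prove the main theorem of \cite{Shen}.

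\begin{theorem}\label{theo:main}
Let $\eta\in(-\frac12,0)$ and let $C^{(\eps)}=O(\log\eps)$ be given by \eqref{e:C}. For $\eps=2^{-n}$ let $(A^\eps,\Phi^\eps)$ solve \eqref{e:Langevin} with initial data $(\mathring A^\eps,\mathring\Phi^\eps)$. Assume that almost surely, for some $\mathring A,\mathring\Phi\in\CC^\eta$,
\begin{equation}\label{e:data}
\lim_{\eps\to0}\Big(\|\mathring A;\mathring A^\eps\|^{(\eps)}_{\CC^\eta}+\|\mathring\Phi;\mathring\Phi^\eps\|^{(\eps)}_{\CC^\eta}\Big)=0\;.
\end{equation}
Then there is a process $(B^\eps,\Psi^\eps)$ with the same initial data, gauge equivalent to $(A^\eps,\Phi^\eps)$ at every time, with the following property. There are stopping times $T_\eps\to T^*>0$ and processes $B,\Psi$ such that, for all $\alpha<0$, all $\bar\eta<\eta\wedge\alpha$ and all small $\delta>0$, one has $B,\Psi\in\CC^{\delta,\alpha}_{\eta,T^*}$ and
\begin{equation}\label{e:conv}
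\lim_{\eps\to0}\Big(\|B;B^\eps\|^{(\eps)}_{\CC^{\delta,\alpha}_{\bar\eta,T_\eps}}+\|\Psi;\Psi^\eps\|^{(\eps)}_{\CC^{\delta,\alpha}_{\bar\eta,T_\eps}}\Big)=0
\end{equation}
in distribution. More precisely, the systems can be realized on one probability space so that both limits hold almost surely.
\end{theorem}

\begin{remark}
More regular data satisfy \eqref{e:data} for every $\eta\in(-\frac12,0)$, so nothing is lost by taking $\eta<0$. The time $T^*$ need not be small. Let $y$ be the difference between $(B,\Psi)$ and the solution of the linear equation. For any $K>0$ we may take for $T^*$ the time at which $t+\sup_{r\le t}\|y_r\|_{L^\infty}$ reaches $K$. Thus convergence holds for as long as $y$ does not explode.
\end{remark}

Besides It\^o calculus in finite dimensions, we use three standard facts. They are Kolmogorov's continuity criterion, Wick's formula, and the equivalence of all $L^p$ norms, $1\le p<\infty$, on Gaussian polynomials of bounded degree. See \cite{Janson} for the last two.

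We close the introduction with the related literature. The setting and the gauge transformation of Section~\ref{sec:deturck} are taken from \cite{Shen}, and we know of no other proof of Theorem~\ref{theo:main}. The non-Abelian Yang--Mills dynamic was constructed in \cite{CCHS} and obtained as a lattice limit in \cite{CS}, in both cases with regularity structures. Bringmann and Cao gave a paracontrolled construction \cite{BC1} and proved global well-posedness for the Abelian Higgs equations in the Coulomb gauge \cite{BC2}. These two papers regularize the noise in the continuum. Global well-posedness in the non-Abelian Higgs case is proved in \cite{BCHZ}, and the lattice limit of the pure $U(1)$ theory in three dimensions in \cite{CQS}.

Several of our ingredients have precedents. Debussche and Weber \cite{DW} played logarithmic losses against polynomial rates along dyadic cutoffs, for a Schr\"odinger equation with white noise potential. Hairer and Rosati \cite{HR} used an $L^2$ energy estimate with a logarithmically divergent constant for the stochastic Navier--Stokes equations. Summing one-step errors against a stability bound is the classical convergence proof of numerical analysis \cite{HNW}, and Davie \cite{Davie} used it to solve rough differential equations. The fact that the one-loop mass of the gauge field is a total derivative in momentum is familiar from lattice perturbation theory. What we add is that, taken together, these make a solution theory for the limiting equation unnecessary.

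\section{Lattice gauge theory}\label{sec:lattice}

\subsection{The model and its dynamics}

Let $\Lambda_\eps=(\eps\Z/\Z)^2$. Write $S_jf(x)=f(x+\eps\mathbf e_j)$ and
\[
\nabla_j=\eps^{-1}(S_j-1)\;,\qquad\dv F=\sum_jS_j^{-1}\nabla_jF_j\;,\qquad\Delta=\dv\nabla\;.
\]
The value of the gauge field on the edge $(x,x+\eps\mathbf e_j)$ is denoted by $A_j(x)$. The lattice Hamiltonian is
\[
\mathcal H^\eps(A,\Phi)=\frac{\eps^2}2\sum_{\Lambda_\eps}\Big((\nabla_1A_2-\nabla_2A_1)^2+\eps^{-2}\sum_j|e^{-i\eps\lambda A_j}S_j\Phi-\Phi|^2\Big)\;.
\]
For real $f$ on $\Lambda_\eps$, the pairs $(A,\Phi)$ and $(A+\nabla f,e^{i\lambda f}\Phi)$ are called gauge equivalent. Define the current and the covariant Laplacian by
\begin{align*}
\mathcal J_j(A,\Phi)&=\eps^{-1}\lambda\im\big(e^{-i\eps\lambda A_j}\bar\Phi\,S_j\Phi\big)\;,\\
\Delta_A\Phi&=\eps^{-2}\sum_j\big(e^{-i\eps\lambda A_j}S_j\Phi+S_j^{-1}(e^{i\eps\lambda A_j}\Phi)-2\Phi\big)\;.
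\end{align*}
A gauge transformation leaves $\mathcal J$ unchanged and multiplies $\Delta_A\Phi$ by $e^{i\lambda f}$. The renormalized Langevin dynamic is
\begin{equation}\label{e:Langevin}
\begin{aligned}
dA_j&=\big(\Delta A_j-\nabla_j\dv A+\mathcal J_j(A,\Phi)\big)dt+dW^\eps_j\;,\qquad j=1,2\;,\\
d\Phi&=\big(\Delta_A\Phi-C^{(\eps)}\Phi\big)dt+dW^\eps_3+i\,dW^\eps_4\;,
\end{aligned}
\end{equation}
where the $W^\eps_a(x)$ are independent Brownian motions of variance $\eps^{-2}t$.

We write $\hat f(k)=\eps^2\sum_xf(x)e^{-ik\cdot x}$ for $k\in2\pi\Z^2$. Unless stated otherwise, frequencies are taken modulo $2\pi\eps^{-1}\Z^2$ and represented in $(-\pi/\eps,\pi/\eps]^2$. Put $\jb k=1+|k|$. The symbol of $-\Delta$ is
\[
\omega(k)=\omega_\eps(k)=2\eps^{-2}\sum_j(1-\cos\eps k_j)\asymp|k|^2\;,
\]
and our renormalization constant is
\begin{equation}\label{e:C}
C^{(\eps)}=-\lambda^2\sum_{k\ne0}\frac1{2\omega_\eps(k)}\;.
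\end{equation}

\subsection{Norms and distances}

Fix any $\mathfrak r>1$. Test functions $\varphi$ are supported in the unit ball and have $\CC^{\mathfrak r}$ norm at most one, and $\varphi^\ell_x=\ell^{-2}\varphi((\cdot-x)/\ell)$. Fields are extended periodically. A lattice field is tested by $\jb{f,\varphi}=\eps^2\sum_xf(x)\varphi(x)$. For $\eps\ge0$ put $|t|_\eps=(\sqrt t\wedge1)\vee\eps$ and
\begin{align*}
\|f\|^{(\eps)}_{\CC^\alpha}&=\sup_{\varphi,\,x\in\R^2}\ \sup_{\ell\in[\eps,1],\,\ell>0}\ell^{-\alpha}|\jb{f,\varphi_x^\ell}|\;,\\
\|f\|^{(\eps)}_{\CC^{\delta,\alpha}_{\eta,T}}&=\sup_{0<t\le T}|t|_\eps^{-\eta}\|f_t\|^{(\eps)}_{\CC^\alpha}+\sup_{0<s<t\le T}|s|_\eps^{-\eta}\frac{\|f_t-f_s\|^{(\eps)}_{\CC^{\alpha-\delta}}}{(\sqrt{t-s}\vee\eps)^\delta}\;.
\end{align*}
The case $\eps=0$ defines $\CC^\alpha$ and $\CC^{\delta,\alpha}_{\eta,T}$. The distance $\|f;f^\eps\|^{(\eps)}$ is the corresponding norm of $f-f^\eps$. In \cite{Shen} the gauge field is tested at midpoints of edges. This shifts $x$ by $\eps/2$, which affects none of the bounds or limits below.

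Outside these pairings, a lattice field is identified with the step function that is constant on the cells $x+[0,\eps)^2$. We write $\|\cdot\|$ for the supremum norm and $\|\cdot\|_2$ for the norm of $L^2(\T^2)$. Implicit constants may depend on $\lambda$ and $\eta$, but never on the mesh, which is always assumed small.

Let $\Pi_Lf$ be the trigonometric polynomial $\sum_{|k|\le L}\hat f(k)e^{ik\cdot x}$ on $\T^2$. Parseval's identity on each translate of $\Lambda_\eps$ gives
\begin{equation}\label{e:proj}
\|\Pi_Lf\|_2\le\|f\|_2\;,\qquad\|f-\Pi_Lf\|_2\lesssim L^{-1}\|\nabla f\|\qquad(1\le L\le\eps^{-1})\;.
\end{equation}

We also need to pass initial data to coarser lattices. Fix an even $\chi\in\CC_c^\infty((-\frac{3\pi}2,\frac{3\pi}2)^2)$ with $\sum_{n\in\Z^2}\chi(\cdot+2\pi n)=1$, so that $\chi=1$ near $0$. For $\phi$ on $\Lambda_{\eps_*}$ and $\eps\ge\eps_*$ set
\[
\pi_\eps\phi(x)=\sum_{k\in2\pi\Z^2}\chi(\eps k)\hat\phi(k)e^{ik\cdot x}\;,\qquad x\in\Lambda_\eps\;.
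\]
Then $\pi_{\eps_*}\phi=\phi$. We abbreviate $|\phi|_\eta=\|\phi\|^{(\eps_*)}_{\CC^\eta}$ and note that $|\phi|_\eta\lesssim\|\phi\|$. Let $P_t=P_t^\eps=e^{t\Delta}$, and let $P^0_t$ be the heat semigroup of $\T^2$.

\begin{lemma}\label{lem:heat}
For $f$ on $\Lambda_\eps$, $\phi$ as above, $0<t\le1$ and $n\le2$,
\begin{gather}
\|\nabla^nP_t^\eps f\|\lesssim|t|_\eps^{-n}\|f\|\;,\qquad\|\nabla^nP^\eps_t\pi_\eps\phi\|\lesssim|t|_\eps^{\eta-n}|\phi|_\eta\;,\label{e:heat}\\
|\hat\phi(k)|\lesssim\jb k^{1/2}|\phi|_\eta\;,\qquad\|P_t^\eps\pi_\eps\phi-P^0_t\phi\|\lesssim\eps t^{-2}|\phi|_\eta\;.\label{e:heatdiff}
\end{gather}
\end{lemma}

\begin{proof}
Put $\ell=|t|_\eps$ and $a=\eps/\ell\le1$. By Poisson summation, each component of $\ell^n\nabla^nP_t\pi_\eps\phi(x)$ equals $\jb{\phi,\psi^\ell_x}$. Up to a reflection, the Fourier transform of $\psi$ is $\chi(ap)e^{-t\ell^{-2}\omega_a(p)}$ times $n$ factors $a^{-1}(e^{iap_j}-1)$. Either $a=1$ or $t=\ell^2$, and $\omega_a(p)\gtrsim|p|^2$ on the support of $\chi(a\,\cdot)$. So $\psi$ stays in a bounded set of Schwartz functions. Cutting it with a partition of unity gives $|\jb{\phi,\psi_x^\ell}|\lesssim\min(\|\phi\|,\ell^\eta|\phi|_\eta)$, which is \eqref{e:heat}.

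Taking $\eps=\eps_*$ and $t=\jb k^{-2}$ in \eqref{e:heat} bounds $\hat\phi(k)$. Since $\omega(k)=|k|^2+O(\eps^2|k|^4)$, we have
\begin{equation}\label{e:symbol}
|e^{-t\omega(k)}-e^{-t|k|^2}|\lesssim\eps|k|e^{-ct|k|^2}\qquad(\eps|k|_\infty\le3\pi/2)\;.
\end{equation}
The cutoff $\chi$ and the passage to step functions multiply the $k$-th term of a Fourier series by $1+O(\eps|k|)$. The last norm in \eqref{e:heatdiff} is thus at most a constant times $\eps|\phi|_\eta\sum_{k\in2\pi\Z^2}\jb k^{3/2}e^{-ct|k|^2}$.
\end{proof}

\section{Gauge transformations and Ward identity}

\subsection{DeTurck trick}\label{sec:deturck}

Let $W$ be an $\R^4$-valued cylindrical Wiener process on $L^2(\T^2)$, independent of the initial data. We couple all lattices by letting $W^\eps(x)$ be the average of $W$ over $x+[0,\eps)^2$. Let $(B^\eps,\Psi^\eps)$ solve
\begin{equation}\label{e:deturck}
\begin{aligned}
dB_j&=\big(\Delta B_j+\mathcal J_j(B,\Psi)\big)dt+dW_j^\eps\;,\\
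d\Psi&=\big(\Delta_B\Psi+i\lambda(\dv B)\Psi-C^{(\eps)}\Psi\big)dt+dW^\eps_3+i\,dW_4^\eps\;,
\end{aligned}
\end{equation}
starting from $(\mathring A^\eps,\mathring\Phi^\eps)$. Neither \eqref{e:Langevin} nor \eqref{e:deturck} explodes. Indeed, $\Delta_B\le0$, so It\^o's formula controls $\|\Psi\|_2^2$. The drift of the gauge field is linear up to the term $\mathcal J=O(\eps^{-1}\|\Psi\|^2)$.

\begin{lemma}\label{lem:gauge}
Let $f_t=\int_0^t\dv B_s\,ds$. Then $(A,\Phi)=(B-\nabla f,e^{-i\lambda f}\Psi)$ solves \eqref{e:Langevin} with the same initial data, for a family of Brownian motions with the law of $W^\eps$.
\end{lemma}

\begin{proof}
The operator $\Delta-\nabla\dv$ vanishes on gradients and $\mathcal J$ is gauge invariant. This gives the equation for $A$. Since $f$ has finite variation, the product rule and the covariance of $\Delta_B$ give
\[
d\Phi=(\Delta_A\Phi-C^{(\eps)}\Phi)\,dt+e^{-i\lambda f}(dW^\eps_3+i\,dW^\eps_4)\;.
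\]
By L\'evy's characterization, this adapted rotation preserves the joint law of the four noises.
\end{proof}

Note that $f$ can be recovered from $A$ by solving $\partial_tf=\Delta f+\dv A$ with $f_0=0$.

\subsection{Preparation for the estimates}

We regard $u=(B_1,B_2,\Psi)$ as an $\R^4$-valued field and write $Ju=(0,0,\Psi)$. With $F(a)=e^{ia}-1-ia$, the system \eqref{e:deturck} reads
\begin{equation}\label{e:u}
du=\big(\Delta u+Q(u,u)+H(u)-C^{(\eps)}Ju\big)dt+dW^\eps\;,
\end{equation}
where
\begin{align*}
Q(u,u')_j&=\lambda\im(\bar\Psi\nabla_j\Psi')\;,\qquad Q(u,u')_\Psi=-i\lambda\sum_j(1+S_j^{-1})(B_j\nabla_j\Psi')\;,\\
H(u)_j&=\eps^{-1}\lambda\im\big((e^{-i\eps\lambda B_j}-1)\bar\Psi S_j\Psi\big)\;,\\
H(u)_\Psi&=\eps^{-2}\sum_j\big(F(-\eps\lambda B_j)S_j\Psi+S_j^{-1}(F(\eps\lambda B_j)\Psi)\big)\;.
\end{align*}
The cubic part of $H$ is
\[
G(u)_j=-\lambda^2B_j\re(\bar\Psi S_j\Psi)\;,\qquad G(u)_\Psi=-\frac{\lambda^2}2\sum_j\big(B_j^2S_j\Psi+S_j^{-1}(B_j^2\Psi)\big)\;.
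\]
Apart from one computation in Section~\ref{sec:ren}, we use only the following two properties. The second is Taylor's formula.
\begin{itemize}
\item[(Q)] Each real component of $Q(f,g)$ is a fixed linear combination of terms $f^a\nabla_jg^b$ and $S_j^{-1}(f^a\nabla_jg^b)$, where $a\ne b$ label real components.
\item[(H)] One has $\|H(u)-G(u)\|\lesssim\eps\|u\|^4$. With maxima taken over $x$ and its neighbours,
\[
|H(u)-H(u')|(x)\lesssim\max(|u|^2+|u'|^2)\,\max|u-u'|\;.
\]
\end{itemize}

Let $Z_t^\eps=\int_0^tP^\eps_{t-r}\,dW^\eps_r$, and let $Z^0$ be its continuum version. Equation \eqref{e:u} is an ordinary differential equation for $v=u-Z$, and we solve it pathwise. Write $\mathring u^\eps=(\mathring A^\eps,\mathring\Phi^\eps)$ and $\mathring u=(\mathring A,\mathring\Phi)$. For $K>0$ define
\begin{equation}\label{e:stop}
y^\eps_t=u_t^\eps-Z^\eps_t-P^\eps_t\mathring u^\eps\;,\qquad T_\eps=\inf\Big\{t:\ t+\sup_{r\le t}\|y^\eps_r\|=K\Big\}\;.
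\end{equation}

\begin{proposition}\label{prop:parabolic}
Assume \eqref{e:data}. Almost surely $T_\eps\to T^*>0$, and there is $u=(B,\Psi)\in\CC^{\delta,\alpha}_{\eta,K}$ such that the solutions of \eqref{e:deturck} satisfy \eqref{e:conv}, for all $\alpha,\bar\eta,\delta$ as in Theorem~\ref{theo:main}.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
The coefficients of \eqref{e:Langevin} are smooth, so its solution is unique in law. The theorem follows from Lemma~\ref{lem:gauge} and Proposition~\ref{prop:parabolic}.
\end{proof}

It remains to prove Proposition~\ref{prop:parabolic}.

\subsection{Ward identity}

The gauge field needs no counterterm because of the following lemma.

\begin{lemma}\label{lem:ward}
If $N\le\eps^{-1/2}$ is a positive odd multiple of $\pi$, then
\[
\sum_{|p|_\infty>N}\partial_i\partial_j\log\omega(p)=-\frac{\delta_{ij}}{2\pi}+O(N^{-1})\;.
\]
\end{lemma}

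\begin{proof}
The squares $p+[-\pi,\pi]^2$ tile the complement of $\square=[-N,N]^2$ in the torus $\R^2/2\pi\eps^{-1}\Z^2$. The third derivatives of $\log\omega$ are $O(|p|^{-3})$, so the sum equals $(2\pi)^{-2}\int_{\square^c}\partial_i\partial_j\log\omega$ up to $O(N^{-1})$. Since $\omega$ is periodic, the integral is $-\int_{\partial\square}n_i\,\partial_j\log\omega$, where $n$ is the outer normal of $\square$. On $\partial\square$ we have $\partial_j\log\omega=2p_j/|p|^2+O(\eps^2N)$, and $\int_{\partial\square}2n_ip_j/|p|^2=2\pi\delta_{ij}$.
\end{proof}

\section{Estimates on a single lattice}

\subsection{The linear solution}

The four components of $Z$ are independent, and Fourier coefficients at distinct frequencies are orthogonal. For each component and for bounded times,
\begin{equation}\label{e:cov}
\E\,\hat Z^a_t(k)\overline{\hat Z^a_s(k)}=\frac{e^{-|t-s|\omega(k)}-e^{-(t+s)\omega(k)}}{2\omega(k)}\lesssim\jb k^{-2}e^{-|t-s|\omega(k)}\;,
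\end{equation}
with the value $t\wedge s$ at $k=0$. The difference $\hat W^\eps_t(k)-\hat W_t(k)$ has variance $O(\eps^2|k|^2t)$. Together with \eqref{e:symbol} this gives
\begin{equation}\label{e:Zdiff}
\E|\hat Z_t^\eps(k)-\hat Z_t^0(k)|^2\lesssim\eps^2\;.
\end{equation}

Suprema will be bounded as follows. Suppose that the continuous processes $X_t(x)$, $x\in\Lambda_\eps$, are Gaussian polynomials of degree at most two. Suppose that their $L^2(\PP)$ norms are $O(\lge)$ and that their increments have norms $O(\eps^{-C}|t-s|^{1/4})$. Then for all $T,\kappa>0$,
\begin{equation}\label{e:sup}
\PP\Big(\sup_{t\le T}\|X_t\|>\eps^{-\kappa}\Big)\lesssim_{T,\kappa}\eps\;.
\end{equation}
Indeed, interpolation bounds the increments by $\eps^{-\kappa/2}|t-s|^{c}$ for some $c>0$. Equivalence of moments and Kolmogorov's criterion give $\E\sup_t|X_t(x)|^p\lesssim\eps^{-p\kappa/2}$ for all large $p$. A union bound over $x$ concludes.

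\begin{lemma}\label{lem:gauss}
Fix $\kappa>0$. There is an event $\Omega_\eps$ with $\PP(\Omega_\eps^c)\lesssim\lge^{-2}$ on which the following hold for $t\le1$.
\begin{enumerate}
\item One has $Q(Z_t,Z_t)=\Theta^0_t+\dv\Theta_t$, and $\|Z_t\|$, $\|\Theta^0_t\|$, $\|\Theta_t\|$ are at most $\eps^{-\kappa}$.
\item There is a function $\Xi$ with $\int_0^1\Xi_t^4\,dt\le\lge^{1/2}$ such that, for all fields $w$ and all $\beta\in(0,1]$,
\[
\int|Z_t|^2|w|^2\le\beta\|\nabla w\|_2^2+C\big(\lge+\beta^{-3}\Xi_t^4\big)\|w\|_2^2\;.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By (Q), the two factors in each term of $Q(Z,Z)$ are independent. Each Fourier coefficient of $Q(Z,Z)$ therefore has second moment at most $C\sum_{k_1}\jb{k_1}^{-2}\lesssim\lge$. Let $\Theta^0$ be the spatial mean of $Q(Z,Z)$ and $\Theta=\nabla\Delta^{-1}(Q(Z,Z)-\Theta^0)$. By stationarity in space, $\E|\Theta_t(x)|^2\lesssim\lge^2$. Now \eqref{e:sup} gives the first claim.

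For the second, note that $\E|Z_t(x)|^2\lesssim\lge$ and put $\Upsilon=|Z_t|^2-\E|Z_t|^2$. Let $a(k)=\jb k^{-2}$, $b(k)=\jb k^{-3/2}$ and
\[
\Xi_t^2=\sum_{k,k'}|\hat\Upsilon(k-k')|^2\,b(k)b(k')\;.
\]
By Cauchy--Schwarz, $\int\Upsilon|w|^2\le\sum_k\Xi_t\jb k^{3/2}|\hat w(k)|^2$. The inequality in the lemma follows from $\Xi_t\jb k^{3/2}\le\beta(1+\omega(k))+C\beta^{-3}\Xi_t^4$. Wick's formula and Young's convolution inequality give
\[
\E\,\Xi_t^2\lesssim(a*a*b*b)(0)\le\|a\|_{\ell^{6/5}}^2\|b\|^2_{\ell^{3/2}}\lesssim1\;.
\]
Hence $\E\,\Xi_t^{16}\lesssim1$, and Markov's inequality gives $\PP(\int_0^1\Xi^4>\lge^{1/2})\lesssim\lge^{-2}$.
\end{proof}

\subsection{Stability}

\begin{lemma}\label{lem:stab}
There is $C_0$, depending only on $\lambda$, such that on $\Omega_\eps$ any two solutions $u=Z+v$ and $u'=Z+v'$ of \eqref{e:u} on $[s,t]\subset[0,1]$ satisfy
\[
\|v_t-v'_t\|_2\le\exp\Big(C_0\int_s^t\big(\lge+\Xi_r^4+\|v_r\|^2+\|v_r'\|^2\big)dr\Big)\|v_s-v_s'\|_2\;.
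\]
\end{lemma}

\begin{proof}
For $w=u-u'$ we have
\[
\frac12\frac d{dt}\|w\|_2^2+\|\nabla w\|_2^2=\int w\cdot\big(Q(u,w)+Q(w,u')+H(u)-H(u')-C^{(\eps)}Jw\big)\;.
\]
In $\int w\cdot Q(w,u')$ we sum by parts to remove the derivative from $u'$. Each term coming from $Q$ is then a product of translates of $w$, of $\nabla w$, and of $u$ or $u'$. By Young's inequality and (H), the right side is at most
\[
\frac12\|\nabla w\|_2^2+C\sum_z\int(|u|^2+|u'|^2)\,|w(\cdot+z)|^2+C\lge\,\|w\|_2^2\;,
\]
where $z$ runs over a bounded number of lattice vectors. We have $|u|^2+|u'|^2\le4|Z|^2+2\|v\|^2+2\|v'\|^2$. Apply Lemma~\ref{lem:gauss} to each $w(\cdot+z)$ with a small fixed $\beta$, and then Gronwall's lemma.
\end{proof}

\subsection{Short time expansion}

Fix a starting time $s$ and write $(\CI f)_t=\int_s^tP_{t-r}f_r\,dr$. Given the value $v_s$, define
\begin{equation}\label{e:picard}
\begin{gathered}
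h_t=P_{t-s}v_s\;,\qquad U=Z+h\;,\qquad Y=\CI Q(U,U)\;,\\
Y'=\CI\big(Q(Y,U)+Q(U,Y)+G(U)-C^{(\eps)}JU\big)\;.
\end{gathered}
\end{equation}
Thus $U+Y+Y'$ is the expansion of $u$ to second order in $\lambda$. On an interval $[s,s+\tau]\subset[0,1]$ we use the norms
\[
[f]_b=\sup_{0<t\le\tau}t^{-b}\big(\|f_{s+t}\|+\sqrt t\,\|\nabla f_{s+t}\|\big)\;.
\]

\begin{lemma}\label{lem:short}
Let $\nu\in\{\eta,0\}$ and $a=\frac12+\nu$. Suppose that $M\ge\eps^{-\kappa}$, $[h]_{\nu/2}\le M$ and $\tau^a\le M^{-8}$. On $\Omega_\eps$ the solution started from $v_s$ exists on $[s,s+\tau]$, and $[v-h]_a\lesssim M^3$. If $\nu=0$, then on this interval
\begin{equation}\label{e:third}
\|v-h-Y-Y'\|\lesssim M^7\tau^{3/2}+\eps M^4\;.
\end{equation}
\end{lemma}

\begin{proof}
We measure time from $s$. Let $b>0$. If $\|f^0_t\|\le t^{b-1}$ and $\|f_t\|\le t^{b-1/2}$, integrating \eqref{e:heat} gives
\begin{equation}\label{e:lin}
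[\CI(f^0+\dv f)]_b\lesssim\lge\le M\;.
\end{equation}
We combine this with (Q) and the identity $f\nabla_jg=\nabla_j(fg)-(\nabla_jf)S_jg$. For $b=b_1+b_2+\frac12>0$ we obtain
\begin{equation}\label{e:bilin}
[\CI Q(f,g)]_b+[\CI Q(g,f)]_b\lesssim M\,[f]_{b_1}\sup_tt^{-b_2}\|g_t\|\;.
\end{equation}
Now $\|U_t\|\le2Mt^{\nu/2}$ and $Q(U,U)=Q(Z,Z)+Q(h,U)+Q(Z,h)$. Lemma~\ref{lem:gauss} and these two bounds give $[Y]_a\lesssim M^3$. Here we need $a>0$, that is, $\eta>-\frac12$.

The function $z=v-h$ satisfies
\[
z-Y=\CI\big(Q(z,u)+Q(U,z)+H(u)-C^{(\eps)}Ju\big)\;.
\]
Up to the first time at which $\|z\|=1$ we have $\|u_t\|\le3Mt^{\nu/2}$. On that interval $[z]_a<\infty$, because $z$ is continuously differentiable in time and starts from $0$. By \eqref{e:lin}, \eqref{e:bilin} and (H),
\begin{equation}\label{e:second}
[z-Y]_{a+(1+\nu)/2}\lesssim M^2[z]_a+M^4\;.
\end{equation}
Since $\tau^{(1+\nu)/2}\le\tau^{a/2}\le M^{-4}$, it follows that $[z]_a\lesssim M^3+M^{-2}[z]_a$, and so $[z]_a\lesssim M^3$. In particular $\|z\|\lesssim M^{-5}$, so $\|z\|$ does not reach $1$.

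For $\nu=0$ we now have $[z]_{1/2}\lesssim M^3$ and, by \eqref{e:second}, $[z-Y]_1\lesssim M^5$. Moreover
\[
z-Y-Y'=\CI\big(Q(z,z)+Q(z-Y,U)+Q(U,z-Y)+H(u)-G(U)-C^{(\eps)}Jz\big)\;.
\]
By \eqref{e:bilin} the first three terms contribute $O(M^7\tau^{3/2})$. By (H) the rest of the integrand is $O(M^5\tau^{1/2}+\eps M^4)$.
\end{proof}

\section{Renormalization and bounds on the expansion}\label{sec:ren}

In this section we compare the expansions \eqref{e:picard} on two consecutive lattices. Set $L=\eps^{-1/200}$, and let $N\asymp\eps^{-1/8}$ be an odd multiple of $\pi$. The same $L$ and $N$ are used on $\Lambda_\eps$ and $\Lambda_{2\eps}$.

\subsection{Renormalization}

We first compute the drift that the frequencies above $N$ exert on a constant field $\bar u=(b_1,b_2,\psi)$. Let $\CZ=(\CZ_1,\CZ_2,z)$ be the stationary solution of the linear equation, restricted to frequencies $|p|_\infty>N$. Put $f^\sharp_t=\int_{-\infty}^tP_{t-r}f_r\,dr$ and $X=Q(\bar u,\CZ)^\sharp$. Define a $4\times4$ matrix $\mathfrak m$ by
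\begin{equation}\label{e:m}
\mathfrak m\bar u=\E\big[Q(X,\CZ)+Q(\CZ,X)+DG(\CZ)\bar u\big]\;.
\end{equation}

\begin{lemma}\label{lem:mass}
With $c_N=\sum_{0<|p|_\infty<N}(2|p|^2)^{-1}$, one has
\[
\mathfrak m-C^{(\eps)}J=\lambda^2\operatorname{diag}\Big(\frac1{4\pi},\frac1{4\pi},c_N,c_N\Big)+O(N^{-1})\;.
\]
\end{lemma}

\begin{proof}
All sums are over $|p|_\infty>N$. We have
\[
\E|\hat\CZ_j(p)|^2=\frac1{2\omega}\;,\qquad\E|\hat z(p)|^2=\frac1\omega\;,\qquad\E\,\hat z^\sharp(p)\overline{\hat z(p)}=\frac1{2\omega^2}\;.
\]
Pairings of $z$ with $z$ or with $\CZ_j$ vanish. The symbol of $\nabla_j$ has imaginary part $\frac12\partial_j\omega$, that of $(1+S_j^{-1})\nabla_j$ is $i\partial_j\omega$, and that of $S_j$ has real part $\frac12\partial_j^2\omega$. In particular
\[
X_j=\lambda\im(\bar\psi\nabla_jz^\sharp)\;,\qquad\hat X_\Psi=\lambda(b\cdot\partial\omega)\,\hat z^\sharp\;.
\]
Since $\partial_1\partial_2\omega=0$, the gauge components are
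\[
(\mathfrak m\bar u)_j=\lambda^2\sum_p\Big(\frac{\partial_j\omega\,(b\cdot\partial\omega)}{2\omega^2}-b_j\frac{\partial_j^2\omega}{2\omega}\Big)=-\frac{\lambda^2}2\sum_ib_i\sum_p\partial_i\partial_j\log\omega\;,
\]
and Lemma~\ref{lem:ward} applies. In the scalar component $Q(\CZ,X)$ has mean zero, and the other two terms give
\[
(\mathfrak m\bar u)_\Psi=-2i\lambda\sum_j\E[X_j\nabla_jz]-\lambda^2\psi\sum_j\E\CZ_j^2=\lambda^2\psi\sum_p\Big(\frac1{2\omega}-\frac1\omega\Big)\;.
\]
This is $\psi$ times the part of \eqref{e:C} with $|p|_\infty>N$. In the remaining part we use $\omega^{-1}=|p|^{-2}+O(\eps^2)$.
\end{proof}

\subsection{Moment bounds}

Let $\mathcal T$ be the space of $\R^4$-valued trigonometric polynomials with frequencies $|k|\le L$. Fix $0\le s\le t\le1$. For $g\in\mathcal T$ let $V^\eps(g)=(h+Y+Y')_t$, computed on $\Lambda_\eps$ from $v_s=g|_{\Lambda_\eps}$.

\begin{proposition}\label{prop:moments}
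Uniformly in $s$ and $t$,
\[
\E\sup_{g\in\mathcal T,\ \|g\|\le L}\|\Pi_LV^\eps(g)-\Pi_LV^{2\eps}(g)\|_2^2\lesssim L^{-3}\;.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to Gaussian data.}
Use coordinates in an $L^2$-orthonormal basis of $\mathcal T$. There are $O(L^2)$ of them, and each is at most $L$ when $\|g\|\le L$. A polynomial $\mathcal P$ of degree three is a combination of $O(L^6)$ orthonormal Hermite polynomials, each of size $O(L^3)$ on this set. Hence $\sup|\mathcal P|^2\lesssim L^{12}\,\E|\mathcal P(g)|^2$ for a standard Gaussian element $g$ of $\mathcal T$.

From now on let $g$ be such an element, independent of $W$. Since $L^{12+2+8}\eps^{1/4}\lge^2\lesssim L^{-3}$, it is enough to prove that
\begin{equation}\label{e:goal}
\|\hat V^\eps(k)-\hat V^{2\eps}(k)\|_{L^2(\PP)}\lesssim L^4\eps^{1/8}\lge\qquad(|k|\le L)\;.
\end{equation}
The field $U$ is now a centred Gaussian field, stationary in space, with independent components. Its covariance is that of $Z$ at frequencies above $L$. At all frequencies it obeys the bound in \eqref{e:cov} with an extra factor $L^2$.

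Let $q(k_1,k_2)$ and $\gamma(k_1,k_2,k_3)$ be the multilinear symbols of $Q$ and $G$. They are smooth and periodic, with
\begin{equation}\label{e:q}
|q|\lesssim|k_2|\;,\qquad|\partial q|\lesssim1\;,\qquad|\gamma|\lesssim1\;,\qquad|\partial\gamma|\lesssim\eps\;.
\end{equation}
Writing $k_{12}=k_1+k_2$, we have $\hat Y_t(k)=\sum_{k_{12}=k}Y_t(k_1,k_2)$ and
\[
\hat Y'_t(k)=\int_s^te^{-(t-r)\omega(k)}\Big(\sum_{k_{12}+k_3=k}D_r(k_1,k_2,k_3)-C^{(\eps)}J\hat U_r(k)\Big)dr\;,
\]
where
\begin{align*}
Y_r(k_1,k_2)&=\int_s^re^{-(r-r')\omega(k_{12})}q(k_1,k_2)[\hat U_{r'}(k_1),\hat U_{r'}(k_2)]\,dr'\;,\\
D_r(k_1,k_2,k_3)&=q(k_{12},k_3)[Y_r(k_1,k_2),\hat U_r(k_3)]+q(k_3,k_{12})[\hat U_r(k_3),Y_r(k_1,k_2)]\\
&\qquad+\gamma(k_1,k_2,k_3)[\hat U_r(k_1),\hat U_r(k_2),\hat U_r(k_3)]\;.
\end{align*}
Call a term of these sums \emph{low} if all $|k_i|_\infty<N$, and \emph{high} otherwise.

\emph{Step 2: low terms.}
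The two lattices have the same $O(N^4)$ low terms. On passing from $\eps$ to $2\eps$, each symbol $q$, which is $O(N)$, changes by $O(\eps N^2)$. The symbol $\gamma$, the exponentials and the Gaussian factors are $O(1)$ and change by $O(\eps N)$ in $L^6(\PP)$, by \eqref{e:symbol} and \eqref{e:Zdiff}. The low terms and $h$ therefore contribute $O(\eps N^7)=O(\eps^{1/8})$ to \eqref{e:goal}.

\emph{Step 3: high terms in the second and third chaos.}
In Steps 3 and 4 we work on either one of the lattices. A high term has $|k_1|+|k_2|\gtrsim N$. By (Q) the two factors in $Y_r(k_1,k_2)$ are independent. So this variable lies in the second chaos, and
\begin{align*}
\E|Y_r(k_1,k_2)|^2&\lesssim L^4\jb{k_1}^{-2}\int_s^r\!\!\int_s^re^{-(r-r')\omega(k_{12})}e^{-|r'-r''|(\omega(k_1)+\omega(k_2))}\,dr''dr'\\
&\lesssim L^4N^{-2}\jb{k_1}^{-2}\jb{k_{12}}^{-2}\;.
\end{align*}
The outer symbols $q$ in $D_r$ are $O(L\jb{k_3})$. By H\"older's inequality and equivalence of moments,
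\[
\E|D_r(k_1,k_2,k_3)|^2\lesssim L^8N^{-2}\jb{k_1}^{-2}\jb{k_{12}}^{-2}+L^6\jb{k_1}^{-2}\jb{k_2}^{-2}\jb{k_3}^{-2}\;.
\]
The same bound holds for the projection on the third chaos. Wick products with different unordered sets of frequencies, counted with multiplicity, are orthogonal. We may therefore add these bounds. The high terms of $\hat Y_t(k)$, and the third chaos part of the high terms of $\hat Y'_t(k)$, have total second moment $O(L^8N^{-2}\lge^2)$. This is what \eqref{e:goal} allows.

\emph{Step 4: high terms in the first chaos.}
By Wick's formula, what remains are the terms of $D_r$ in which two factors, with frequencies $\pm p$ and $|p|_\infty>N$, are replaced by their covariance. The third factor has frequency $k$. We show that one may set $k=0$ in the coefficients.

In the terms with $\gamma$, set $k=0$ in the symbol and replace the covariance by $1/(2\omega(p))$. By \eqref{e:q} and \eqref{e:cov}, the error in $L^2(\PP)$ is at most a constant times
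\begin{equation}\label{e:looperr}
L|p|^{-3}+|p|^{-2}e^{-(r-s)\omega(p)}\;.
\end{equation}
In the terms with $q$, the factor $\hat U_r(k_3)$ must be paired with a factor inside $Y_r$. The product of the two symbols is $O(|p|^2)$, and it changes by $O(L|p|)$ when $k$ is set to $0$. It multiplies
\[
\int_s^re^{-(r-r')\omega(k+p)}\,\frac{e^{-(r-r')\omega(p)}-e^{-(r+r')\omega(p)}}{2\omega(p)}\,\hat U_{r'}(k)\,dr'\;.
\]
We have $\omega(k+p)=\omega(p)+O(L|p|)$ and $\|\hat U_r(k)-\hat U_{r'}(k)\|_{L^2(\PP)}\lesssim L|r-r'|^{1/2}$. So this integral equals $\hat U_r(k)/(4\omega(p)^2)$ up to a constant times $|p|^{-2}$ times \eqref{e:looperr}.

The coefficients obtained after these replacements are those of a constant external field and a stationary Gaussian field, with the time integral started at $-\infty$. As $Q(\CZ,\bar u)=0$, their sum over $p$ is the matrix \eqref{e:m}. The errors \eqref{e:looperr}, summed over $p$ and integrated over $r$, are $O(L/N)$. Together with the counterterm, the first chaos part of the high terms is therefore
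\[
\int_s^te^{-(t-r)\omega(k)}(\mathfrak m-C^{(\eps)}J)\hat U_r(k)\,dr+O(L/N)\;.
\]
By Lemma~\ref{lem:mass}, the matrix is $O(\log N)$ and is the same on both lattices up to $O(1/N)$. The other factors are compared as in Step 2. This proves \eqref{e:goal}.
\end{proof}

\section{Convergence of solutions}

\subsection{Comparison of two lattices}

For a field $\phi$ on a lattice of mesh at most $\eps$, write the solution of \eqref{e:u} started from $\pi_\eps\phi$ as $Z^\eps+P^\eps\pi_\eps\phi+y^\eps[\phi]$.

\begin{proposition}\label{prop:two}
There are $T_0,\theta\in(0,\frac12)$, depending only on $\lambda$ and $\eta$, and events $\Omega_\eps'$ determined by $W$, with $\PP(\Omega_\eps')\ge1-C\lge^{-2}$, such that the following holds. Let $R\ge1$ and $\eps\le\eps_0(R)$. On $\Omega'_\eps$, if $|\phi|_\eta\le R$ and both $y^\eps[\phi]$ and $y^{2\eps}[\phi]$ are bounded by $R$ on some $[0,T]\subset[0,T_0]$, then
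\[
\sup_{t\le T}\|y_t^\eps[\phi]-y_t^{2\eps}[\phi]\|\le\eps^\theta\;.
\]
\end{proposition}

\begin{proof}
Put $\sigma=\frac12+\eta$ and
\[
\tau=L^{-1/2}=\eps^{1/400}\;,\qquad t_n=\tau^{1/8}+n\tau\;,\qquad\rho=\tau^{\sigma/32}\;,
\]
so that $\tau\ll t_0\ll\rho\ll1$. Define $\kappa$ by $\eps^{-\kappa}=\rho^{-\sigma/8}$. Choose $T_0$ so small that $\eps^{-3C_0T_0}\le\rho^{-1}$. Let $\Omega'_\eps$ be the part of $\Omega_\eps\cap\Omega_{2\eps}$ on which the supremum in Proposition~\ref{prop:moments} is at most $L^{-2}$ for every interval $[t_n,t_{n+1}]\subset[0,1]$. This extra condition fails with probability $O(\tau^{-1}L^{-1})=O(\tau)$.

In the rest of the proof constants may depend on $R$. We drop $[\phi]$, and a statement without a superscript holds on both lattices. By \eqref{e:heat}, the field $v=u-Z$ satisfies $\|v_t\|\lesssim t^{\eta/2}$ on $(0,T]$.

\emph{Step 1: two consequences of Lemma~\ref{lem:short}.}
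For any starting time $s\le T$, \eqref{e:heat} gives $[h]_{\eta/2}\lesssim1$. Let $\varrho\in\{t_0,\rho\}$. The lemma with $\nu=\eta$ and $M=\varrho^{-\sigma/8}$ yields
\begin{equation}\label{e:freeze}
\|y_t-P_{t-s}y_s\|\lesssim\varrho^{\sigma/2}\qquad(s\le t\le T,\quad t-s\le\varrho)\;.
\end{equation}
Next take $\nu=0$ and $M=\tau^{-1/16}$. Any solution with $\|v_s\|\lesssim\tau^{-1/32}$ has $[h]_0\le M$. It therefore stays bounded by $\|v_s\|+1$ on $[s,s+\tau]$, and at time $s+\tau$
\begin{equation}\label{e:step}
L^{-1}\|\nabla v\|\lesssim L^{-1}M\tau^{-1/2}\le\tau^{17/16}\;,\qquad\|v-h-Y-Y'\|\lesssim\tau^{17/16}\;.
\end{equation}
Our solutions satisfy $\|v_s\|\lesssim\tau^{-1/32}$ for $t_0/2\le s\le T$. In particular the gradient bound in \eqref{e:step} holds at every $t_n\le T$.

\emph{Step 2: the error in $L^2$.}
For $t_n\le T$ let $e_n=\|v^\eps_{t_n}-v^{2\eps}_{t_n}\|_2$. By \eqref{e:freeze} with $s=0$, and by \eqref{e:heatdiff},
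\[
e_0\lesssim t_0^{\sigma/2}+\eps t_0^{-2}\lesssim\rho^2\;.
\]
Suppose $t_{n+1}\le T$. Convolve $v^\eps_{t_n}$ with a Schwartz mollifier at scale $1/L$ whose Fourier transform vanishes for $|k|>L$. This gives $g\in\mathcal T$ with $\|g\|\lesssim t_n^{\eta/2}$ and $\|\nabla g\|\lesssim Lt_n^{\eta/2}$. By the gradient bound in \eqref{e:step}, the restriction of $g$ to either lattice is uniformly within $O(\tau^{17/16})$ of $v^\eps_{t_n}$.

Let $\tilde v^\eps$ and $\tilde v^{2\eps}$ be the solutions started from these restrictions at time $t_n$. By \eqref{e:proj}, \eqref{e:step} and the definition of $\Omega_\eps'$,
\[
\|\tilde v^\eps_{t_{n+1}}-\tilde v^{2\eps}_{t_{n+1}}\|_2\le\|\Pi_LV^\eps(g)-\Pi_LV^{2\eps}(g)\|_2+C\tau^{17/16}\lesssim\tau^{17/16}\;.
\]
On each lattice we compare $v$ with $\tilde v$ by Lemma~\ref{lem:stab}. Let $m_n\ge1$ be the product of the two exponential factors for $[t_n,t_{n+1}]$. The triangle inequality gives
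\[
e_{n+1}\le m_n\big(e_n+C\tau^{17/16}\big)\;.
\]
Both $\|v_t\|^2$ and $\|\tilde v_t\|^2$ are $O(t^\eta)$, which is integrable. Hence for $\eps\le\eps_0(R)$,
\[
\prod_nm_n\le\exp\big(2C_0T_0\lge+2C_0\lge^{1/2}+C\big)\le\eps^{-3C_0T_0}\le\rho^{-1}\;.
\]
There are at most $\tau^{-1}$ steps, so $e_n\lesssim\rho^{-1}(\rho^2+\tau^{1/16})\lesssim\rho$. By \eqref{e:heatdiff}, also $\|y^\eps_{t_n}-y^{2\eps}_{t_n}\|_2\lesssim\rho$.

\emph{Step 3: the error in the supremum norm.}
For $t\le\rho$, \eqref{e:freeze} gives $\|y_t\|\lesssim\rho^{\sigma/2}$. For $\rho<t\le T$ choose $n$ with $\rho/2\le t-t_n\le\rho$. We use \eqref{e:freeze} with $s=t_n$, replace both lattice semigroups by $P^0$ using \eqref{e:heatdiff}, and apply $\|P^0_rf\|\lesssim r^{-1/2}\|f\|_2$. This gives
\[
\|y^\eps_t-y_t^{2\eps}\|\lesssim\rho^{\sigma/2}+\eps\rho^{-2}+\rho^{-1/2}\rho\lesssim\rho^{\sigma/2}\;.
\]
The proposition follows with $\theta$ defined by $\eps^\theta=\rho^{\sigma/4}$.
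\end{proof}

\begin{corollary}\label{cor:chain}
Almost surely, for every $R\ge1$ there is $\bar\eps>0$ with the following property. Let $\eps\le\eps'\le\bar\eps$ be dyadic, and let $\phi$ be a field on $\Lambda_\eps$ with $|\phi|_\eta\le R$. Suppose that $\|y^\eps[\phi]\|\le R$ on $[0,T]\subset[0,T_0]$. Then for $t,t'\le T$,
\begin{equation}\label{e:chain}
\|y_t^\eps[\phi]-y_t^{\eps'}[\phi]\|\lesssim(\eps')^\theta\;,\qquad\|y^\eps_t[\phi]-y^\eps_{t'}[\phi]\|\lesssim\big(\sqrt{|t-t'|}\vee\eps\big)^{\theta/2}\;,
\end{equation}
with constants depending only on $R$ and the realization.
\end{corollary}

\begin{proof}
Since $\lge^{-2}$ is summable over dyadic $\eps$, almost surely $\Omega'_\eps$ occurs for all small $\eps$. Apply Proposition~\ref{prop:two}, with $R+1$ in place of $R$, to all consecutive meshes between $\eps$ and $\bar\eps$. Until one of these remainders reaches $R+1$, summing a geometric series gives the first bound. For small $\bar\eps$ that bound is less than $1$, so none of them reaches $R+1$ by time $T$.

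By \eqref{e:heat} and Lemma~\ref{lem:gauss}, the solution on $\Lambda_{\eps'}$ is $O((\eps')^{-1/2})$. The equation then gives $\|\partial_ty^{\eps'}\|\lesssim(\eps')^{-2}$. With $d=\sqrt{|t-t'|}\vee\eps$, the increment of $y^\eps$ is thus $O((\eps')^\theta+(\eps')^{-2}d^2)$. If $\sqrt d\le\bar\eps$, choose $\eps'\asymp\sqrt d$. Otherwise use the bound $2R$.
\end{proof}

\subsection{Passage to the limit}

We record the convergence of the linear part in the form needed for \eqref{e:conv}. Fix $\alpha<0$ and let $\delta_0=\min(\theta/2,|\eta|)$. Given lattice processes $f^\eps$ and a continuum process $f^0$ on $[0,K]$, we write $f^\eps\Rightarrow f^0$ if the following two conditions hold.
\begin{itemize}
\item[(a)] Uniformly over $\eps\ge0$, $f\in\{f^\eps,f^0\}$, $\ell\in[\eps,1]$, $0<s<t\le K$, $\varphi$ and $x$,
\[
|\jb{f_t,\varphi^\ell_x}|\lesssim\ell^{\alpha/2}|t|_\eps^\eta\;,\qquad|\jb{f_t-f_s,\varphi_x^\ell}|\lesssim\ell^{\alpha/2}|s|_\eps^\eta\,(d/\ell)^{\delta_0}\;,
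\]
where $d=\sqrt{t-s}\vee\eps$.
\item[(b)] For every $c>0$, $\jb{f^\eps_t-f^0_t,\varphi^\ell_x}\to0$ uniformly over $\ell,t\ge c$, $\varphi$ and $x$.
\end{itemize}
When $d\ge\ell$, the second bound in (a) follows from the first.

\begin{lemma}\label{lem:linear}
Almost surely $P^\eps\mathring u^\eps\Rightarrow P^0\mathring u$ and $Z^\eps\Rightarrow Z^0$. Moreover $\sup_\eps\sup_{t\le K}|Z_t^\eps|_\eta<\infty$.
\end{lemma}

\begin{proof}
By \eqref{e:data}, $|\mathring u^\eps|_\eta$ is bounded and each Fourier coefficient of $\mathring u^\eps$ converges. By \eqref{e:heatdiff} and dominated convergence, $P_t^\eps\mathring u^\eps\to P^0_t\mathring u$ uniformly for $t\ge c$. This gives (b). For (a) we use $\|P^\eps_s\mathring u^\eps\|\lesssim|s|_\eps^\eta$ and $\|(P_{t-s}-1)\varphi^\ell_x\|_{L^1}\lesssim d/\ell$. The latter holds because the random walk has mean displacement $O(\sqrt{t-s})$. The same argument applies to $P^0\mathring u$ from time $\eps^2$ on. Earlier times are covered by the bound $|\jb{P^0_t\mathring u,\varphi_x^\ell}|\lesssim\ell^\eta=\eps^\eta(\eps/\ell)^{|\eta|}$, which holds for all $t$.

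For $\eps\ge0$ write $Z^\eps=\hat W(0)+\dv E^\eps$ with $E^\eps=\nabla\Delta^{-1}(Z^\eps-\hat W(0))$. Let $\beta>0$ be small. By \eqref{e:cov} and Kolmogorov's criterion, $E^0$ and $\hat W(0)$ are $(1-\beta)$-H\"older for the parabolic distance. By \eqref{e:cov} and \eqref{e:Zdiff}, the variance of $(E^\eps-E^0)_t(x)$ is $O(\eps^2\lge)$. So \eqref{e:sup} and the Borel--Cantelli lemma give $\sup_{t\le K}\|E^\eps_t-E^0_t\|\lesssim\eps^{1-\beta}$ almost surely. Summation by parts gives
\[
\jb{\dv E^\eps_t,\varphi_x^\ell}=-\jb{E^\eps_t,\nabla\varphi_x^\ell}=-\jb{E^\eps_t-E^0_t(x),\nabla\varphi_x^\ell}\;.
\]
The last expression is $O(\ell^{-\beta})$. The middle one has time increments $O(\ell^{-1}d^{1-\beta})$, and it converges as in (b) because $\mathfrak r>1$. All claims follow on taking $\beta\le\min(|\alpha|/2,|\eta|)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:parabolic}]
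Let $s_n=nT_0/2$. Fix a realization for which Lemma~\ref{lem:linear} holds, and for which Corollary~\ref{cor:chain} holds for each shifted noise $W_{s_n+\cdot}-W_{s_n}$. Denote by $y^{\eps,n}[\,\cdot\,]$ the remainder built from that noise. Choose $R\ge2K+1$ such that $|u^\eps_s|_\eta\le R$ for all $\eps$ and all $s\le T_\eps$. By Duhamel's formula, the process \eqref{e:stop} satisfies
\begin{equation}\label{e:restart}
y^\eps_t=P^\eps_{t-s_n}y^\eps_{s_n}+y^{\eps,n}_{t-s_n}[u^\eps_{s_n}]\qquad(s_n\le t\le s_{n+2}\wedge T_\eps)\;.
\end{equation}
The last term is bounded by $2K$, so \eqref{e:chain} applies to it. We use \eqref{e:restart} for $n=0$, where the first term vanishes, and for $n\ge1$ and $t\ge s_{n+1}$, where that term is uniformly Lipschitz in $t$. This shows that
\begin{equation}\label{e:holder}
\|y_t^\eps-y^\eps_{t'}\|\lesssim\big(\sqrt{|t-t'|}\vee\eps\big)^{\theta/2}\qquad(t,t'\le T_\eps)\;.
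\end{equation}

We claim that $y^{\eps_1}-y^{\eps_2}\to0$ uniformly on $[0,T_{\eps_1}\wedge T_{\eps_2}]$ as $\eps_1,\eps_2\to0$. Suppose that $n=0$, or that the claim is known up to time $s_{n+1}$. We prove it up to time $s_{n+2}$, and need only consider pairs with $s_n\le T_{\eps_1}\wedge T_{\eps_2}$. The first terms of \eqref{e:restart} for the two meshes differ by $o(1)$, by \eqref{e:heatdiff} and the induction hypothesis.

For the second terms, fix $\eps'\le\bar\eps$. For each $k$ we have $\hat u^{\eps_1}_{s_n}(k)-\hat u^{\eps_2}_{s_n}(k)\to0$, so $\pi_{\eps'}u^{\eps_1}_{s_n}-\pi_{\eps'}u^{\eps_2}_{s_n}\to0$. The solutions on the fixed lattice $\Lambda_{\eps'}$ with these data stay in a bounded set, by \eqref{e:chain}. They solve the same locally Lipschitz differential equation, so their difference tends to zero. By \eqref{e:chain} again, the second terms of \eqref{e:restart} differ by at most $C(\eps')^\theta+o(1)$. Letting $\eps'\to0$ completes the induction, which has finitely many steps because $T_\eps\le K$.

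The function of $t$ in the definition of $T_\eps$ increases at rate at least one. Hence
\[
|T_{\eps_1}-T_{\eps_2}|\le\sup_{t\le T_{\eps_1}\wedge T_{\eps_2}}\|y_t^{\eps_1}-y_t^{\eps_2}\|\;,
\]
and $T_\eps$ converges to a limit $T^*$. With \eqref{e:holder}, the stopped processes $y^\eps_{\cdot\wedge T_\eps}$ converge uniformly on $[0,K]\times\T^2$ to a process $y$. It is H\"older continuous in time, $y_0=0$, and $T^*+\sup_{t\le T^*}\|y_t\|=K$. So $T^*>0$. Uniform convergence and \eqref{e:holder} also give $y^\eps_{\cdot\wedge T_\eps}\Rightarrow y$. By Lemma~\ref{lem:linear},
\[
f^\eps:=P^\eps\mathring u^\eps+Z^\eps+y^\eps_{\cdot\wedge T_\eps}\ \Rightarrow\ u:=P^0\mathring u+Z^0+y\;,
\]
and $f^\eps=u^\eps$ on $[0,T_\eps]$.

Let $\delta<\delta_0$. Property (a) with $\eps=0$ shows that $u\in\CC^{\delta,\alpha}_{\eta,K}$. It also bounds $\ell^{-\alpha}|t|_\eps^{-\bar\eta}|\jb{f^\eps_t-u_t,\varphi^\ell_x}|$ by $C\ell^{|\alpha|/2}|t|_\eps^{\eta-\bar\eta}$. This is small if $\ell$ is small, or if $t$ and $\eps$ are small. In the remaining range (b) applies. So the first term of the distance $\|u;f^\eps\|^{(\eps)}_{\CC^{\delta,\alpha}_{\bar\eta,K}}$ tends to zero.

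Consequently the increment of $\jb{f^\eps-u,\varphi^\ell_x}$ between times $s<t$ is $o(1)\,\ell^\alpha|s|_\eps^{\bar\eta}$. By (a) it is also $O(\ell^\alpha|s|_\eps^{\bar\eta}(d/\ell)^{\delta_0})$. A weighted geometric mean of the two bounds shows that the second term of the distance tends to zero. This proves \eqref{e:conv}.
\end{proof}

\section{Discussions}

The argument is specific to two dimensions. In three dimensions $\E|Z|^2$ is of order $\eps^{-1}$, so the energy estimate loses a factor $e^{Ct/\eps}$, which no polynomial rate can offset. Even in two dimensions the exponent $\theta$ is very small, and we have not tried to improve it. We have also not revisited the separate theorem of \cite{Shen} on gauge invariant observables.

The Abelian structure was used only for the gauge transformation and in Lemma~\ref{lem:mass}. The other estimates rest on properties (Q) and (H). It would be interesting to know whether the method extends to the group-valued lattice dynamics of \cite{CS}, where the noise is no longer additive.

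\end{document}
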